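\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\lbv}{[\![}
\newcommand{\rbv}{]\!]}
\newcommand{\bv}[1]{\lbv #1\rbv}
\newcommand{\V}{{\bf V}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{{\cal R}}
\newcommand{\T}{{\cal T}}
\newcommand{\W}{{\cal W}}
\newcommand{\iso}{[\omega]^{\omega}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\tail}{{\rm tail}}
\newcommand{\inte}{{\rm int}}
\newcommand{\keeps}{\mbox{ keeps }}
\newcommand{\QED}{\hfill\mbox{$\blacksquare$}\medskip}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\ProofC}{\noindent{\em Proof of Claim:}\ \ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{mainclaim}[claim]{Main Claim}
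\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\title{The possible values of the localization numbers\\
of infinite subsets of $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Preliminaries}
An infinite set $Y=\{y_0<y_1<\ldots\}\subseteq\omega$ determines the intervals
$[y_n,y_{n+1})$, which we number by $n$. Call an interval {\em $X$-full} if it
contains at least two points of $X$. The ground model functions are unbounded
in an extension exactly when, for each new infinite $X$, some old $Y$ has
infinitely many $X$-full intervals. Ros{\l}anowski and Shelah \cite{RS} refined
this by asking that the full intervals come in long stretches.

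\begin{definition}
Let $\F$ be the set of nondecreasing functions
$\phi:\omega\to\omega\setminus\{0\}$. For $\phi\in\F$ and $X,Y\in\iso$ we put
$(X,Y)\in S^\phi_+$, and say that $Y$ {\em $\phi$-localizes} $X$, if for
infinitely many $n$ the intervals of $Y$ with numbers $n,\ldots,n+\phi(n)-1$
are all $X$-full.

The cardinal $\dd(S^\phi_+)$ is the least size of a family which contains a
$\phi$-localizing set for each $X\in\iso$. A pair of models $\V\subseteq\V'$
has the {\em $S^\phi_+$-localization property} if $\iso\cap\V$ is such a family
in $\V'$.
\end{definition}

We identify an integer $k>0$ with the constant function and write $S_k$ for
$S^k_+$. By \cite[3.3]{RS}, $\dd(S_1)=\bb$ and all these cardinals lie between
$\bb$ and $\min\{\dd,{\rm non}({\cal M})\}$. The main result of that paper
separates two neighbouring relations.

\begin{theorem}[Ros{\l}anowski and Shelah, {\cite[2.4, 3.5]{RS}}]
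\label{old}
For each $k>0$ the $S_k$-localization property is strictly weaker than the
$S_{k+1}$-localization property, and $\dd(S_k)<\dd(S_{k+1})$ is consistent.
\end{theorem}

The proof is a countable support iteration of creature forcing, so only two
values occur in each model. Problem 3.6 of \cite{RS} asks whether the following
are consistent:
\begin{enumerate}
\item $\bb<\dd(S_2)<\dd(S_3)<\ldots$;
\item there are increasing functions $\phi_\alpha$ ($\alpha<\omega_1$) for
which the sequence $\langle\dd(S^{\phi_\alpha}_+):\alpha<\omega_1\rangle$ is
strictly increasing.
\end{enumerate}
The cardinal $\dd(S_2)$ reappears as $\bb_2$ in the work of Hru\v s\'ak,
Mart\'{\i}nez-Ranero and Ramos-Garc\'{\i}a \cite{HMR}, whose results show that
it can be arbitrarily large while $\bb=\aleph_1$. Cardona and Marton \cite{CM}
showed that many variants which look at one interval at a time give just $\bb$
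and $\dd$. Further forcing notions distinguishing localization properties were
announced in \cite{RS} for \cite{RS99}. We know of no earlier solution to
either part of the problem.

We answer both parts positively, as a special case of a description of the
values which these cardinals can take simultaneously. The description uses one
growth rate attached to each function.

\begin{definition}
For $\phi\in\F$ let $a^\phi_0=0$, $\ell^\phi_j=\phi(a^\phi_j)$ and
$a^\phi_{j+1}=a^\phi_j+\ell^\phi_j$. For $\ell\geq1$ put
\[\#_\phi(\ell)=|\{j:\ell^\phi_j\leq\ell\}|\in\omega+1.\]
For a finite set $\Psi\subseteq\F$ and $\psi\in\F$ we write $\Psi\preceq\psi$
if there is an integer $C>0$ such that
\[(\forall\ell\geq1)\Big(\#_\psi(\ell)\leq
C\big(1+\sum_{\phi\in\Psi}\#_\phi(\ell)\big)\Big).\]
We write $\phi\preceq\psi$ for $\{\phi\}\preceq\psi$. Note that
$\emptyset\preceq\psi$ never holds.
\end{definition}

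\begin{theorem}
\label{main}
Let $1\in\Phi\subseteq\F$ and let $\kappa$ be a function from $\Phi$ to the
cardinals with at most $\kappa(1)$ singular values. The following are
equivalent.
\begin{enumerate}
\item[(A)] Some ccc forcing notion forces $\dd(S^\phi_+)=\kappa(\phi)$ for all
$\phi\in\Phi$.
\item[(B)] The cardinal $\kappa(1)$ is regular and uncountable,
$\cf(\kappa(\phi))\geq\kappa(1)$ for all $\phi\in\Phi$, and
\[\Psi\preceq\psi\quad\Longrightarrow\quad
\min_{\phi\in\Psi}\kappa(\phi)\leq\kappa(\psi)\]
for all finite $\Psi\subseteq\Phi$ and all $\psi\in\Phi$.
\end{enumerate}
\end{theorem}

No assumption on cardinal arithmetic is made. The bound on the number of
singular values is automatic if $|\Phi|\leq\aleph_1$, in particular under CH.
We also obtain the full form of the first half of Theorem \ref{old}: the
$S^\psi_+$-localization property implies the $S^\phi_+$-localization property
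if and only if $\phi\preceq\psi$.

We use a finite support iteration of $\sigma$-centered forcing notions, each
restricted to a small model. Such a restriction can destroy the preservation
properties of the full forcing. Goldstern, Mej\'{\i}a and Shelah \cite{GMS}
overcame this difficulty for $\bb$ by building ultrafilter limits along the
iteration, and we borrow that idea; see also \cite{BCM} and \cite{Ya}. Our
subiterations are in the spirit of iterations along templates \cite{Br}. Two
further devices are needed here. The first is a sequence of Boolean retractions
onto a subiteration which converges to the identity. It is steered by Cohen
reals, which take over the role of the guardrails of \cite{GMS}, and it gives
the singular values. The second is a way of altering an iterated ultrafilter
limit at one stage while all the small models remain closed under it.

Section 1 contains the ZFC results, including (A)$\Rightarrow$(B). The
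iteration and the retractions are constructed in Section 2, and
(B)$\Rightarrow$(A) is completed in Section 3. Section 4 lists the consequences.

\subsection{Notation}
\begin{enumerate}
\item For $Z\subseteq\omega$ let $i_Z(j)=|Z\cap[0,j]|$. Thus the interval of
$Z$ with number $n$ is $\{j:i_Z(j)=n+1\}$.
\item A {\em $\phi$-run} is a set of integers of the form $(n,n+\phi(n)]$,
where $n\in\omega$. We write $\sup\phi\in\omega+1$ for the supremum of the
range of $\phi$.
\item $u\lhd x$ means that $u$ is an initial segment of $x$, possibly $x$
itself. We put $\max\emptyset=-1$.
\item Boolean algebras carry their natural order, so smaller elements force
more. The generic ultrafilter is $G$. A $\B$-name for a subset of a countable
set $J\in\V$ is a function $\dot A:J\to\B$. If $\pi$ is a Boolean homomorphism,
not necessarily complete, then $\pi\dot A$ is the name $\pi\circ\dot A$.
\end{enumerate}

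\section{Comparing the $S^\phi_+$-localizations}

In this section we prove the inequalities which hold in ZFC, and a counting
lemma which will show that there are no others. We begin with two observations.

\begin{proposition}
\label{obs}
\begin{enumerate}
\item A family of pairwise disjoint $\phi$-runs of length at most $\ell$ has at
most $\#_\phi(\ell)$ members.
\item If $\psi$ is bounded, then $\Psi\preceq\psi$ if and only if
$\sup\phi\leq\sup\psi$ for some $\phi\in\Psi$. If $\psi$ is unbounded and some
member of $\Psi$ is bounded, then $\Psi\preceq\psi$.
\end{enumerate}
\end{proposition}

\Proof For (1), list the runs as $(n_j,n_j+\phi(n_j)]$ in increasing order. By
induction $n_j\geq a^\phi_j$, so $\ell^\phi_j\leq\ell$. For (2), note that
$\#_\phi(\ell)=\omega$ exactly when $\ell\geq\sup\phi$. \QED

\begin{theorem}
\label{reduction}
Suppose that $\Psi\preceq\psi$. To each $Y\in\iso$ one can assign, in a Borel
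way, finitely many sets $Y_{\phi,e}\subseteq Y$ ($\phi\in\Psi$) so that if $Y$
$\psi$-localizes $X$, then some $Y_{\phi,e}$ is infinite and $\phi$-localizes
$X$.
\end{theorem}

\Proof If $\psi$ or a member of $\Psi$ is bounded, then by \ref{obs}(2) some
$\phi\in\Psi$ is eventually at most $\psi$, and $Y$ itself will do. So assume
that all the functions are unbounded. Let $C$ witness $\Psi\preceq\psi$ and put
$p=8C|\Psi|$.

Let $j=pt+e$, where $t\geq2$ and $e<p$. Since $\#_\psi(\ell^\psi_j)>j$, there
is $\phi_j\in\Psi$ with
\[\#_{\phi_j}(\ell^\psi_j)\geq\frac{j}{2C|\Psi|}\geq4t\geq3t+2.\]
Hence $\ell^{\phi_j}_{3t+1}\leq\ell^\psi_j$. Consider the window
\[W_j=\big[a^\psi_{j+1}-\ell^{\phi_j}_{3t},\
a^\psi_{j+1}+\ell^{\phi_j}_{3t+1}\big]\subseteq[a^\psi_j,a^\psi_{j+2}].\]
It has at most $a^{\phi_j}_{3t+3}-a^{\phi_j}_{3t}$ elements. Let $Y_{\phi,e}$
consist of the $y_i$ such that $i\in W_j$ for some $j\geq2p$ with
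$j\equiv e\pmod p$ and $\phi_j=\phi$. The windows used for one pair $(\phi,e)$
are disjoint. Adding up their sizes, we see that at most $a^\phi_{3t}$ points
of $Y_{\phi,e}$ precede those coming from $W_{pt+e}$.

Suppose that the $\psi(n)$ intervals of $Y$ starting at $y_n$ are $X$-full,
where $a^\psi_j\leq n<a^\psi_{j+1}$ and $j=pt+e\geq2p$. Write $\phi=\phi_j$.
We have $\psi(n)\geq\ell^\psi_j$, so $n+\psi(n)\geq a^\psi_{j+1}$.

If $n\leq\min W_j$, then $Y_{\phi,e}$ has $\ell^\phi_{3t}$ consecutive full
intervals starting at $y_{\min W_j}$, and the first of them has number at most
$a^\phi_{3t}$. If $n>\min W_j$, then $Y_{\phi,e}$ has $\ell^\phi_{3t+1}$
consecutive full intervals starting at $y_n$, and the first of them has number
at most $a^\phi_{3t+1}$. In either case the stretch is as long as $\phi$
requires. If there are infinitely many such $n$, then one pair $(\phi,e)$
occurs for infinitely many $j$. \QED

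\begin{corollary}
\label{zfc}
For $\psi\in\F$ we have $\cf(\dd(S^\psi_+))\geq\bb$. If $\Psi\preceq\psi$, then
$\min_{\phi\in\Psi}\dd(S^\phi_+)\leq\dd(S^\psi_+)$. Consequently (A) implies
(B) in Theorem \ref{main}.
\end{corollary}

\Proof Say that $X'$ is {\em above} $X$ if all but finitely many intervals of
$X'$ are $X$-full. Then every set which $\phi$-localizes $X'$ also
$\phi$-localizes $X$, and any family of fewer than $\bb$ sets has a set above
all its members. So a union of fewer than $\bb$ families, each of size less
than $\dd(S^\psi_+)$, is not a witness for $\dd(S^\psi_+)$. This gives the first
assertion.

Let $|{\cal Y}|<\dd(S^\phi_+)$ for all $\phi\in\Psi$. Choose $X_\phi$ which is
$\phi$-localized by none of the infinite sets $Y_{\phi,e}$ with
$Y\in{\cal Y}$, and choose $X$ above all the $X_\phi$. By \ref{reduction}, no
member of $\cal Y$ $\psi$-localizes $X$.

Finally, $\dd(S_1)=\bb$ is regular and uncountable, the relation $\preceq$ is
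absolute, and ccc forcing preserves cofinalities. \QED

\begin{lemma}
\label{count}
Let $\phi\in\F$ be unbounded. Let $\R$ be a family of pairwise disjoint
nonempty subintervals of $[n_0,L]$, each of length at most $\ell$, and put
$I(\R)=\{n_0,L\}\cup\bigcup\R$. Suppose that $\zeta:I(\R)\to\omega+1$ is
nondecreasing and that $\zeta(n_0)\geq e$ for an integer $e\geq1$ with
$\phi(e-1)>3$. Then there is $\R'\subseteq\R$ such that
\[|\R'|\geq|\R|/6-2-\#_\phi(\ell)\]
and $\zeta[I(\R')]\cap\omega$ contains no $\phi$-run.
\end{lemma}

\Proof Every $\phi$-run inside the range of $\zeta$ has length at least 4.

{\em Case 1:} $\zeta$ is constant on at least half of the members of $\R$.

Choose at least $|\R|/4$ of them on which the values have the same parity,
counting $\omega$ as even. In $\zeta[I(\R')]$ only the least and the greatest
element can have the other parity. So this set does not contain four
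consecutive integers.

{\em Case 2:} Otherwise.

Let $R_1<\ldots<R_p$ be the members on which $\zeta$ is not constant, so
$p\geq|\R|/2$. Retain the $R_i$ with $3\mid i$ and $i\leq p-2$. There are at
least $|\R|/6-2$ of them. Their images under $\zeta$ are at distance at least 2
from each other and from $\zeta(n_0)$ and $\zeta(L)$. Thus any $\phi$-run in
the union of these sets lies in a single image, and has length at most $\ell$.
By \ref{obs}(1), at most $\#_\phi(\ell)$ of the images contain a $\phi$-run.
Discard the corresponding intervals. \QED

\section{An iteration and its subiterations}

We first describe a forcing notion which adds a set that is $\phi$-localized by
no member of a given family. Like the $\sigma$-centered example in Section 1 of
\cite{RS}, it consists of finite sets together with finitely many restrictions
on their future growth. Limits of infinite sets may be finite, so we allow
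restrictions coming from finite sets too.

\begin{definition}
Fix $\phi\in\F$.
\begin{enumerate}
\item A {\em promise} is a triple $(Z,m,r)$ with $Z\subseteq\omega$,
$m\in\omega$ and $1\leq r<\omega$. It is {\em infinite} if $Z$ is infinite and
$r=1$. Put $\tail(Z,r)=[\,|Z|,|Z|+r)$ if $Z$ is finite, and
$\tail(Z,r)=\emptyset$ otherwise.
\item If $\phi\neq1$, a set $x\subseteq\omega$ {\em keeps} $(Z,m,r)$ when
$i_Z[x\setminus m]\cup\tail(Z,r)$ contains no $\phi$-run. If $\phi=1$, it keeps
$(Z,m,r)$ when $Z$ is infinite and $i_Z$ is one-to-one on $x\setminus m$.
\item For $M\subseteq{\cal P}(\omega)$, the forcing notion $\q_\phi(M)$
consists of the pairs $(u,F)$ such that $u\in[\omega]^{<\omega}$ and $F$ is a
finite set of infinite promises $(Z,m,1)$, with $Z\in M$, all kept by $u$. A
condition $(u',F')$ extends $(u,F)$ if $u\lhd u'$ and $F\subseteq F'$.
\end{enumerate}
\end{definition}

A set keeps a promise if and only if all its finite initial segments do. Two
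conditions are compatible exactly when one stem is an initial segment of the
other and the longer stem keeps both sets of promises. So $\q_\phi(M)$ is
$\sigma$-centered. If $x$ is the union of the stems in the generic filter, then
the filter consists of the $(u,F)$ such that $u\lhd x$ and $x$ keeps $F$.

\begin{lemma}
\label{jump}
Let $(u,F)\in\q_\phi(M)$ and $j>\max u$. Let $F'$ be a finite set of arbitrary
promises, with first coordinates in $M$, which are kept by $u$. Then some
extension of $(u,F)$ forces that $x\cap j=u$ and that $x$ keeps $F'$.

Moreover, the generic set $x$ is infinite and is $\phi$-localized by no
infinite member of $M$.
\end{lemma}

\Proof For all large $j'$ the set $u\cup\{j'\}$ keeps $F\cup F'$. Indeed, if
$Z$ is infinite then $i_Z(j')$ is large and isolated from $i_Z[u]$, and a
function $\phi\neq1$ is eventually at least 2. If $Z$ is finite, then
$i_Z(j')=|Z|\in\tail(Z,r)$ for every $j'>\max Z$. Take such a $j'\geq j$ above
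all the finite sets $Z$ involved, add it to the stem, and add $(Z,m,1)$ to $F$
for each $(Z,m,r)\in F'$ with $Z$ infinite.

For the last assertion, $(Z,m,1)$ may be added to $F$ whenever $m>\max u$. \QED

Let $\C$ be Cohen forcing, presented as the set of finite sequences of finite
subsets of $\omega$. It adds a function $g:\omega\to[\omega]^{<\omega}$.

\medskip
\noindent{\bf The iteration.} Until the end of Section 3 we assume that $\Phi$
and $\kappa$ satisfy the hypothesis of Theorem \ref{main} and condition (B).
Write $\kappa_1=\kappa(1)$. Fix a regular $\lambda$ such that
$\lambda^\mu=\lambda$ for all $\mu<\sup\kappa[\Phi]$. Fix a large regular
$\chi$ and a well-ordering $<^*$ of $H(\chi)$.

We build a finite support iteration of length $\lambda$. Its complete Boolean
algebras are $\B_\alpha$ ($\alpha\leq\lambda$), regarded as an increasing chain,
and $\B=\B_\lambda$. The intermediate models are $\V_\alpha$. At stage $\alpha$
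we choose $\phi_\alpha\in\Phi$ and a set $N_\alpha\in\V$ of size $\mu_\alpha$,
and force with
\[\C\times\q_\alpha,\qquad\q_\alpha=\q_{\phi_\alpha}(M_\alpha).\]
Here $M_\alpha$ is the set of values of those $\B_\alpha$-names for subsets of
$\omega$ which belong to $N_\alpha$. The generic objects are $g_\alpha$ and
$x_\alpha$. At stage $\alpha$, ``keeps'' always refers to $\phi_\alpha$. The
choices obey the following rules.
\begin{enumerate}
\item If $\alpha$ is even, then $N_\alpha=\emptyset$ and $\phi_\alpha=1$. So
$x_\alpha$ is a Cohen real.
\item If $\alpha$ is odd, then $N_\alpha\prec(H(\chi),\in,<^*)$ and
$\mu_\alpha+1\subseteq N_\alpha$. The whole construction up to $\B_\alpha$,
including $\langle N_\beta,\phi_\beta:\beta<\alpha\rangle$, is an element of
$N_\alpha$.
\item If $\phi_\alpha=1$, then $\mu_\alpha<\kappa_1$. If $\phi_\alpha\neq1$,
then $\kappa_1\leq\mu_\alpha<\kappa(\phi_\alpha)$ and every singular value of
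$\kappa$ belongs to $N_\alpha$.
\item Suppose that $\phi=1$ or $\kappa(\phi)>\kappa_1$. For every set of fewer
than $\kappa(\phi)$ $\B$-names for subsets of $\omega$, there is $\alpha$ with
$\phi_\alpha=\phi$ such that they are all $\B_\alpha$-names in $N_\alpha$.
\end{enumerate}
The last rule is arranged by the usual bookkeeping. The algebra $\B$ is ccc and
forces $\con=\lambda$. By \ref{jump} and rule (4), and since
$\dd(S^\phi_+)\geq\dd(S_1)$, it also forces
\begin{equation}
\label{lower}
\dd(S^\phi_+)\geq\kappa(\phi)\quad\mbox{for all }\phi\in\Phi.
\end{equation}

\noindent{\bf Subiterations.} For $A\subseteq\lambda$ and $\alpha\leq\lambda$,
let $\B^A_\alpha$ be the complete subalgebra generated by {\em all} the
$g_\beta$ with $\beta<\alpha$ and by the $x_\beta$ with $\beta\in A\cap\alpha$.
Put $\B^A=\B^A_\lambda$, and let $\V^A_\alpha$ be the corresponding model. By
the ccc, each element of $\B^A_\alpha$ lies in $\B^S_\alpha$ for a countable
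$S\subseteq A\cap\alpha$. By elementarity it follows that
\begin{equation}
\label{support}
\mbox{if }A\cap\alpha\in N_\alpha\mbox{ or }N_\alpha\cap\alpha\subseteq A,
\quad\mbox{then}\quad N_\alpha\cap\B^A_\alpha\subseteq\B^{N_\alpha\cap A}_\alpha.
\end{equation}

An {\em $A$-promise at $\alpha$} is a triple $(\dot Z,m,r)$ in which
$\dot Z\in N_\alpha$ is a $\B^A_\alpha$-name. We call it infinite if it is
forced to be so. The infinite $A$-promises define a subposet
$\q^A_\alpha\in\V^A_\alpha$ of $\q_\alpha$. Nothing is lost by requiring names
to be forced infinite, since a name can be redefined to be $\omega$ where it is
finite.

\begin{definition}
A set $A$ is {\em regular below $\delta$} if for every
$\alpha\in A\cap\delta$ it is forced that each dense subset of $\q^A_\alpha$
lying in $\V^A_\alpha$ is predense in $\q_\alpha$. It is {\em regular} if it is
regular below $\lambda$.
\end{definition}

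We use the following standard fact (see \cite{BF}). Suppose that, at each stage,
the iterand of one finite support iteration is forced to be a subposet of the
iterand of another, with the same incompatibility relation, and that its maximal
antichains from the smaller model remain maximal. Then the first iteration is a
complete subforcing of the second. So if $A$ is regular below $\delta$, then
$\B^A_\delta$ is the completion of the finite support iteration with iterands
$\C\times\q^A_\alpha$ for $\alpha\in A$, and $\C$ for $\alpha\notin A$.

Put
\[[\sigma,u,F]_\alpha=\bv{\sigma\subseteq g_\alpha,\ u\lhd x_\alpha,\
x_\alpha\keeps F}.\]
By \ref{jump}, this element is compatible with each nonzero $b\in\B_\alpha$
below $\bv{u\keeps F}$. For $A$ regular below $\delta$ we obtain:
\begin{description}
\item[(D1)] If $\alpha<\delta$, the elements $b\wedge[\sigma,u,F]_\alpha$ are
dense in $\B^A_{\alpha+1}$. Here $b\in\B^A_\alpha$,
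$0<b\leq\bv{u\keeps F}$, $F$ is a finite set of infinite $A$-promises at
$\alpha$, and $u=F=\emptyset$ if $\alpha\notin A$.
\item[(D2)] If $\delta$ is a limit ordinal, then
$\bigcup_{\alpha<\delta}\B^A_\alpha$ is dense in $\B^A_\delta$.
\end{description}

\begin{definition}
Let $F$ be as in {\rm (D1)} and let $k\geq1$. An element $b\in\B_\alpha$ {\em
$k$-settles} $(u,F)$ if $b\leq\bv{u\keeps F}$ and, in case $\phi_\alpha\neq1$,
the following holds. For each $(\dot Z,m,1)\in F$ there are $j$ and
$z\subseteq j$ such that $b$ forces $\dot Z\cap j=z$, the set $z$ has at least
two points above $\max u$, and $\phi_\alpha(|z|-1)>k$. ``Settles'' means
``$1$-settles''.
\end{definition}

In (D1) we may always take $b$ to settle $(u,F)$, and to $k$-settle it if
$k<\sup\phi_\alpha$. With $j,z$ as in the definition and $b>0$, we have:
\begin{equation}
\label{settle}
\begin{array}{c}
\mbox{if $Z\cap j=z$ and $\tail(Z,r)$ contains no $\phi_\alpha$-run,}\\
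\mbox{then $u$ keeps $(Z,m,r)$.}
\end{array}
\end{equation}
Indeed, $i_Z[u\setminus m]=i_z[u\setminus m]$ contains no run, and it is at
distance at least 2 from the tail. The hypothesis on the tail is automatic for
$r=1$.

The next theorem is the main tool of the paper.

\begin{theorem}
\label{retract}
Let $A\subseteq A'\subseteq\lambda$ with $A'$ regular. Assume that each
$\alpha\in A$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $N_\alpha\cap\B^{A'}_\alpha\subseteq\B^A_\alpha$;
\item[(ii)] $\phi_\alpha\neq1$ and $A\cap\alpha,\ A'\cap\alpha\in N_\alpha$.
\end{enumerate}
Then $A$ is regular. Moreover, there are Boolean homomorphisms
$\pi^n:\B^{A'}\to\B^A$ ($n\in\omega$), each the identity on $\B^A$, and a
$\B^{A'}$-name $\W$ for a nonprincipal ultrafilter on $\omega$, with the
following properties.
\begin{enumerate}
\item For each $\beta$, $\pi^n[\B^{A'}_\beta]\subseteq\B^A_\beta$, and
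$\W\cap\V^{A'}_\beta$ has a $\B^{A'}_\beta$-name $\W_\beta$. If $A\cap\beta$
and $A'\cap\beta$ belong to $N_\beta$, then so do $\W_\beta$ and
$\langle\pi^n\rest\B^{A'}_\beta:n\in\omega\rangle$.
\item It is forced that $K(b)=\{n:\pi^n(b)\in G\}$ belongs to $\W$ for every
$b\in G\cap\B^{A'}$.
\item If $\alpha\in A$ and $F$ is a finite set of infinite $A'$-promises at
$\alpha$, then
\[\bv{x_\alpha\keeps\pi^nF}\leq\pi^n\bv{x_\alpha\keeps F},\]
where $\pi^nF=\{(\pi^n\dot Z,m,1):(\dot Z,m,1)\in F\}$.
\item If $\alpha\in A'\setminus A$, $F$ is any finite set of $A'$-promises at
$\alpha$, $u$ is finite and $j>\max u$, then
\[\bv{g_\alpha(n)=u}\wedge\pi^n\bv{u\keeps F}\leq
\pi^n\bv{x_\alpha\cap j=u,\ x_\alpha\keeps F}.\]
\end{enumerate}
\end{theorem}

\Proof By induction on $\beta\leq\lambda$ we show that $A$ is regular below
$\beta$, and we choose names $U^n_\beta$ and $\W_\beta$, forced to increase with
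$\beta$. The first is a $\B^A_\beta$-name for an ultrafilter on the ground model
algebra $\B^{A'}_\beta$ which includes $G\cap\B^A_\beta$. We put
\[\pi^n(b)=\bv{b\in U^n_\beta}\qquad(b\in\B^{A'}_\beta).\]
This is a homomorphism, it is the identity on $\B^A_\beta$, and it extends the
earlier ones. The second is a $\B^{A'}_\beta$-name for a nonprincipal
ultrafilter on $\omega$ containing $K(b)$ for all $b\in G\cap\B^{A'}_\beta$.

We always take the $<^*$-least names which meet the requirements. So the objects
of stage $\beta$ are definable from the iteration up to $\beta$ and the sets
$A\cap\beta$, $A'\cap\beta$. This gives (1). Stage 0 is trivial.

Suppose that stage $\alpha$ has been completed and $\alpha\in A$. For a finite
set $F$ of infinite $A'$-promises at $\alpha$ we have:
\begin{enumerate}
\item[(a)] $\pi^nF$ consists of $A$-promises at $\alpha$;
\item[(b)] $\bv{v\keeps\pi^nF}\leq\pi^n\bv{v\keeps F}$ for finite $v$;
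\item[(c)] if $b\in\B^{A'}_\alpha$ settles $(u,F)$, then
$\pi^n(b)\leq\bv{u\keeps\pi^nF}$.
\end{enumerate}
In case (i) these are immediate, as $\pi^nF=F$. In case (ii), (a) follows from
(1), and (c) follows from (\ref{settle}). For (b), note that whether $v$ keeps
an infinite promise $(Z,m,1)$ depends only on $i_Z\rest v$, hence on finitely
many statements ``$j\in Z$''. If $\pi^n\dot Z$ is finite, its tail only adds a
further restriction.

\begin{claim}
$A$ is regular below $\alpha+1$.
\end{claim}

\ProofC Assume $\alpha\in A$, and let $\dot D$ be a $\B^A_\alpha$-name for a
dense subset of $\q^A_\alpha$. Since $A'$ is regular, it suffices to show that
$\dot D$ is forced to be predense in $\q^{A'}_\alpha$. Let
$0<b\in\B^{A'}_\alpha$ settle $(u,F)$. As $b$ forces $K(b)\in\W_\alpha$, there
is $n$ with $\pi^n(b)>0$.

Apply (a), (c) and Lemma \ref{jump} to $\q^A_\alpha$, and then extend into
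$\dot D$. We obtain $v\rhd u$, a set $F_0$ and a nonzero $c\leq\pi^n(b)$ in
$\B^A_\alpha$ such that $c$ forces ``$(v,F_0)\in\dot D$ and $v$ keeps
$\pi^nF$''. By (b),
\[\pi^n\big(b\wedge c\wedge\bv{v\keeps F}\big)=c>0.\]
So $b\wedge c\wedge\bv{v\keeps F}$ is nonzero. It forces that $(v,F_0\cup F)$
is a common extension of $(u,F)$ and a member of $\dot D$.

\begin{claim}
The names $U^n_{\alpha+1}$ can be chosen so that (3) and (4) hold at $\alpha$.
\end{claim}

\ProofC In $\V^A_{\alpha+1}$ we need the finite intersection property for the
family consisting of $U^n_\alpha$, $G\cap\B^A_{\alpha+1}$, and the elements
which (3) or (4) require to be in $U^n_{\alpha+1}$. Finitely many requirements
of the last kind can be merged into one. Let $b\in\B^{A'}_\alpha$.

Suppose first that $\alpha\in A$, and that $c\in\B^A_{\alpha+1}$ satisfies
$0<c\leq\pi^n(b)\wedge\bv{x_\alpha\keeps\pi^nF}$. We must show that
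$b\wedge c\wedge\bv{x_\alpha\keeps F}>0$. By (D1) we may assume
$c=c'\wedge[\sigma,u,F_0]_\alpha$. Each nonzero element of $\B_\alpha$ below
$c'$ is compatible with $c$, so $c'\leq\pi^n(b)\wedge\bv{u\keeps\pi^nF}$. By
(b), the element $b'=b\wedge c'\wedge\bv{u\keeps F}$ has $\pi^n(b')=c'>0$. Then
$b'\wedge[\sigma,u,F_0\cup F]_\alpha$ is nonzero, as required.

Suppose next that $\alpha\in A'\setminus A$, and that
$0<c\leq\pi^n(b)\wedge\bv{g_\alpha(n)=u}\wedge\pi^n\bv{u\keeps F}$. We may
assume $c=c'\wedge\bv{\sigma\subseteq g_\alpha}$ with $c'\in\B^A_\alpha$. Again
$b'=b\wedge c'\wedge\bv{u\keeps F}$ has image $c'$ and so is nonzero. By
\ref{jump}, $b'$ is compatible with
$\bv{\sigma\subseteq g_\alpha,\ x_\alpha\cap j=u,\ x_\alpha\keeps F}$.

If $\alpha\notin A'$, the same argument applies with no requirement on
$x_\alpha$.

\begin{claim}
The name $\W_{\alpha+1}$ can be chosen.
\end{claim}

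\ProofC Since $K(b\wedge b')=K(b)\cap K(b')$, it is enough to show that each
member of $\W_\alpha$ meets $K(b)$ whenever $b\in G\cap\B^{A'}_{\alpha+1}$.
Otherwise there are a $\B^{A'}_\alpha$-name $\dot H$ for a member of
$\W_\alpha$ and a nonzero $b$ forcing $\dot H\cap K(b)=\emptyset$. We may assume
$b=b'\wedge[\sigma,u,F]_\alpha$, where $b'$ settles $(u,F)$. As $b'$ forces
$\dot H\cap K(b')$ to be infinite, there is $n\geq|\sigma|$ with
\[b''=b'\wedge\pi^n(b')\wedge\bv{n\in\dot H}>0.\]
If $\alpha\in A$, then $b''\wedge[\sigma,u,F\cup\pi^nF]_\alpha$ is nonzero by
(a) and (c), and lies below $b\wedge\pi^n(b)$ by (3). If $\alpha\notin A$, then
$b''\wedge[\sigma,u,F]_\alpha\wedge\bv{g_\alpha(n)=u}$ is nonzero. It lies
below $b\wedge\pi^n(b)$, by (4) when $\alpha\in A'$ and trivially otherwise. In
both cases an element below $b$ forces $n\in\dot H\cap K(b)$, a contradiction.

\medskip
Finally let $\beta$ be a limit ordinal. Regularity below $\beta$ is automatic.
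Suppose $b\in\B^{A'}_\alpha$ with $\alpha<\beta$, and $0<c\leq\pi^n(b)$ with
$c\in\B^A_\beta$. By (D2) we may shrink $c$ into an earlier algebra, and then
$\pi^n(b\wedge c)=c>0$. So $U^n_\beta$ exists. By (D2) for $A'$, each
$b\in G\cap\B^{A'}_\beta$ lies above an element of $G$ from an earlier stage.
Hence any ultrafilter extending $\bigcup_{\alpha<\beta}\W_\alpha$ serves as
$\W_\beta$. \QED

To produce sets as in Theorem \ref{retract}, call $S\subseteq A'$ {\em
$(\nu,A')$-closed} if
\[\alpha\in S\ \mbox{ and }\ \mu_\alpha<\nu\quad\Longrightarrow\quad
N_\alpha\cap\alpha\cap A'\subseteq S.\]
Each $E\subseteq A'$ has a largest $(\nu,A')$-closed subset
$\inte_\nu(E,A')$. Its intersection with $\alpha$ is definable from $\nu$,
$E\cap\alpha$, $A'\cap\alpha$ and the iteration up to $\alpha$. If $\nu$ is
regular and uncountable, each countable subset of $A'$ is contained in a
$(\nu,A')$-closed set of size less than $\nu$.

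\begin{proposition}
\label{single}
For $\alpha<\lambda$ let
$A_\alpha=\inte_{\kappa_1}(\lambda\setminus\{\alpha\},\lambda)$. Then
$\alpha\subseteq A_\alpha$, and Theorem \ref{retract} applies to the pair
$A_\alpha\subseteq\lambda$. Moreover, if $\phi_\beta\neq1$, then
\begin{enumerate}
\item $\alpha\in N_\beta$ implies $A_\alpha\cap\beta\in N_\beta$;
\item $\alpha\notin N_\beta$ implies
$N_\beta\cap\B_\beta\subseteq\B^{A_\alpha}_\beta$.
\end{enumerate}
\end{proposition}

\Proof Initial segments of $\lambda$ are closed, so $\alpha\subseteq A_\alpha$.
Clause (1) holds by definability. If $\delta\in N_\beta\cap\beta$ and
$\mu_\delta<\kappa_1\leq\mu_\beta$, then $N_\delta\subseteq N_\beta$. So
$N_\beta\cap\beta$ is $(\kappa_1,\lambda)$-closed. If it omits $\alpha$, it is
contained in $A_\alpha$, and (2) follows from (\ref{support}). The remaining
$\beta\in A_\alpha$ have $\phi_\beta=1$, so
$N_\beta\cap\beta\subseteq A_\alpha$ and they satisfy (i). \QED

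\section{Keeping $\dd(S^\psi_+)$ small}

In this section we show that for each $\psi\in\Phi$ the Cohen reals $x_\gamma$
with $\gamma<\kappa(\psi)$ form a witness for $\dd(S^\psi_+)$. To create many
full intervals of $x_\gamma$, we send its next points to infinity one after
another along ultrafilters.

\begin{definition}
Fix a nonempty finite $u^*\subseteq\omega$, let $n_0=|u^*|$, and fix
$L\geq n_0$. For $l\in[n_0,L]$ let $T_l$ be the set of $l$-element sets
$t\rhd u^*$.
\begin{enumerate}
\item A {\em shape} is a set $I\subseteq[n_0,L]$ containing $n_0$ and $L$. Its
{\em nodes} are the members of $\bigcup_{l\in I}T_l$. The {\em root} is $u^*$
and the {\em leaves} are the members of $T_L$. If $l<l'$ are consecutive in
$I$, the {\em successors} of $t\in T_l$ are the $t'\in T_{l'}$ with $t\lhd t'$.
\item A {\em tower} of shape $I$ is a family $\T=\langle D_t\rangle$ of
$\B$-names, indexed by the nodes which are not leaves. Here $D_t$ names an
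ultrafilter on the successors of $t$ containing
$\{t':\min(t'\setminus t)>j\}$ for every $j$.
\item The tower is {\em tame} if the following holds for every $\beta<\lambda$
and every family $\bar A=\langle\dot A_{t,i}\rangle_{t,\,i<\omega}$ of
$\B_\beta$-names for sets of successors of $t$. All the values
$\bv{\dot A_{t,i}\in D_t}$ lie in $\B_\beta$; and if $\phi_\beta\neq1$ and
$\bar A\in N_\beta$, then the family of these values belongs to $N_\beta$.
\end{enumerate}
\end{definition}

Iterating the ultrafilters of a tower gives, for $l<l'$ in $I$ and $t\in T_l$,
an ultrafilter on the extensions of $t$ in $T_{l'}$. ``Almost all nodes of level
$l'$'' refers to this ultrafilter when $t$ is the root. For a shape
$I'\subseteq I$, the iterated ultrafilters form a tower $\T\rest I'$ with the
same notion of ``almost all'' on the levels in $I'$. If $\T$ is tame, then so is
$\T\rest I'$, by finitely many applications of the definition.

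Tame towers exist. Take $\W$ from Theorem \ref{retract} for $A=A'=\lambda$, and
copy it to each node of the shape $[n_0,L]$ by the map $j\mapsto t\cup\{j\}$.

Let $\alpha<\lambda$, and let $\pi^n,\W$ be given by Theorem \ref{retract} for
the pair $A_\alpha\subseteq\lambda$. For a tower $\T$, define
$\T^\alpha=\langle D^\alpha_t\rangle$ in $\V[G]$ by
\begin{equation}
\label{twist}
\dot A[G]\in D^\alpha_t\quad\Longleftrightarrow\quad
\{n:(\pi^n\dot A)[G]\in D_t\}\in\W.
\end{equation}

\begin{lemma}
\label{tame}
If $\T$ is a tame tower, then $\T^\alpha$ is a well defined tame tower of the
same shape. The two towers have the same sets from $\V_\alpha$ in each
ultrafilter, and also in each iterated ultrafilter.
\end{lemma}

\Proof Suppose $b\in G$ forces $\dot A=\dot A'$. Then $\pi^n(b)$ forces
$\pi^n\dot A=\pi^n\dot A'$, and $\pi^n(b)\in G$ for $\W$-almost all $n$. So
(\ref{twist}) does not depend on the name. It defines an ultrafilter because
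each $\pi^n$ is a homomorphism.

The $\pi^n$ are the identity on $\B_\alpha$. Hence
$D^\alpha_t\cap\V_\alpha=D_t\cap\V_\alpha$. By tameness, the sets obtained from
a set in $\V_\alpha$ while iterating the $D_t$ are again in $\V_\alpha$. So the
iterated ultrafilters agree on $\V_\alpha$ too.

The first demand of tameness follows from \ref{retract}(1). For the second, let
$\phi_\beta\neq1$ and $\bar A\in N_\beta$. If $\alpha\in N_\beta$, then by
\ref{single}(1) and \ref{retract}(1) both $\W_\beta$ and
$\langle\pi^n\dot A_{t,i}\rangle_{n,t,i}$ are in $N_\beta$. By tameness of $\T$,
so is $\langle\bv{\pi^n\dot A_{t,i}\in D_t}\rangle_{n,t,i}$, and the required
family is computed from these objects. If $\alpha\notin N_\beta$, then
$\pi^n\dot A_{t,i}=\dot A_{t,i}$ by \ref{single}(2). So
$\bv{\dot A_{t,i}\in D^\alpha_t}=\bv{\dot A_{t,i}\in D_t}$, and we are done by
tameness of $\T$. \QED

Suppose now that $\phi_\alpha\neq1$, that $\T$ is a tame tower of shape $I$, and
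that $\langle\dot Z_s:s\in T_L\rangle\in N_\alpha$ is a family of
$\B_\alpha$-names for subsets of $\omega$. Define $Z_t$ for the other nodes by
downward recursion:
\[j\in Z_t\quad\Longleftrightarrow\quad\{t':j\in Z_{t'}\}\in D_t.\]
By tameness each $Z_t$ has a $\B_\alpha$-name $\dot Z_t\in N_\alpha$. For
$l\in I$ let $\zeta(l)\in\omega+1$ be the limit of $|Z_t|$ over the nodes of
level $l$. That is, for finite $j$, $\zeta(l)\geq j$ if and only if
$|Z_t|\geq j$ for almost all $t\in T_l$.

The function $\zeta$ lies in $\V_\alpha$. It is nondecreasing, since each finite
subset of $Z_t$ is contained in $Z_{t'}$ for $D_t$-almost all $t'$. Passing to
$\T\rest I'$ does not change $Z_t$ or $\zeta$ on the remaining levels.

\begin{lemma}
\label{step}
In this situation assume also $|I|<\sup\phi_\alpha$. The following is forced.
If $\zeta[I]\cap\omega$ contains no $\phi_\alpha$-run, then there is an integer
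$r\geq1$, determined in $\V_\alpha$, such that
\begin{enumerate}
\item $\tail(Z_{u^*},r)$ contains no $\phi_\alpha$-run;
\item for each $m$, if $x_\alpha$ keeps $(Z_{u^*},m,r)$, then $x_\alpha$ keeps
$(Z_s,m,1)$ for $\T^\alpha$-almost all leaves $s$.
\end{enumerate}
\end{lemma}

\Proof Write $\phi=\phi_\alpha$. Working in $\V_\alpha$, we define integers
$r(t)\leq|I|$ by downward recursion. For a leaf put $r(t)=1$. For another node
$t$, let $r'(t)$ be the value of $r(t')$ for $D_t$-almost all $t'$. If $Z_t$ is
finite and for some $e\in\{0,1\}$ almost all successors satisfy
$|Z_{t'}|=|Z_t|+e$, put $r(t)=r'(t)+e$. Otherwise put $r(t)=1$. Call $t$ {\em
good} if $\tail(Z_t,r(t))$ contains no $\phi$-run.

\begin{claim}
\label{good}
On each level $l\in I$ almost all nodes are good.
\end{claim}

\ProofC If $\zeta(l)=\omega$, then for almost all $t$ either $Z_t$ is infinite
or $\phi(|Z_t|-1)>|I|\geq r(t)$. Such nodes are good.

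For the levels with $\zeta(l)<\omega$, we show by downward induction that almost
all $t\in T_l$ satisfy
\[\tail(Z_t,r(t))=[\zeta(l),\zeta(l)+r(t))\subseteq\zeta[I].\]
This is clear for $l=L$. Otherwise let $l'$ be the next level. If
$\zeta(l')\geq\zeta(l)+2$, then $r(t)=1$ for almost all $t$. If
$\zeta(l')=\zeta(l)+e$ with $e\leq1$, then $r(t)=r'(t)+e$ for almost all $t$,
and the induction hypothesis applies. Since $\zeta[I]\cap\omega$ contains no
run, the claim follows.

\begin{claim}
\label{finite}
Suppose that $D_t$-almost all successors of $t$ are good, and that a finite set
$v$ keeps $(Z_t,m,r(t))$. Then $v$ keeps $(Z_{t'},m,r'(t))$ for $D_t$-almost all
$t'$.
\end{claim}

\ProofC For almost all $t'$ the functions $i_{Z_{t'}}$ and $i_{Z_t}$ agree on
$v$. In the first case of the definition of $r(t)$ we also have
$\tail(Z_{t'},r'(t))\subseteq\tail(Z_t,r(t))$, which suffices. In the other case
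either $Z_t$ is infinite or almost all $t'$ have $|Z_{t'}|\geq|Z_t|+2$. So for
almost all $t'$ the sets $i_{Z_t}[v\setminus m]$ and $\tail(Z_{t'},r'(t))$ are
at distance at least 2. Neither contains a run, so their union does not.

\begin{claim}
\label{infinite}
Suppose that $D_t$-almost all successors of $t$ are good, and that $x_\alpha$
keeps $(Z_t,m,r(t))$. Then $x_\alpha$ keeps $(Z_{t'},m,r(t'))$ for
$D^\alpha_t$-almost all $t'$.
\end{claim}

\ProofC Let $\pi^n,\W$ be as in (\ref{twist}). These $\pi^n$ fix $\B_\alpha$.
For any $\lambda$-promise $P$ at $\alpha$, \ref{retract}(4) therefore gives
\[\pi^n\bv{x_\alpha\keeps P}=\bv{g_\alpha(n)\keeps P}.\]
Here $\geq$ is immediate. For $\leq$, use
$\bv{g_\alpha(n)=v}\leq\pi^n\bv{v\lhd x_\alpha}$ and the fact that an initial
segment of a set keeping $P$ also keeps $P$.

Fix the actual values of $r(t)$ and $r'(t)$ in $\V[G]$. By \ref{retract}(2), the
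finite set $g_\alpha(n)$ keeps $(Z_t,m,r(t))$ for $\W$-almost all $n$. Let
$\dot A(t')=\bv{x_\alpha\keeps(\dot Z_{t'},m,r'(t))}$. For each such $n$, Claim
\ref{finite} gives
\[(\pi^n\dot A)[G]=\{t':g_\alpha(n)\keeps(Z_{t'},m,r'(t))\}\in D_t.\]
Hence $\dot A[G]\in D^\alpha_t$. By \ref{tame}, also
$\{t':r(t')=r'(t)\}\in D^\alpha_t$. This proves the claim.

\medskip
Put $r=r(u^*)$. Then (1) is Claim \ref{good} for the root. On each level below
$L$, almost all nodes $t$ have $D_t$-almost all their successors good. By
\ref{tame} this remains true for ``almost all'' in the sense of $\T^\alpha$. So
(2) follows from Claim \ref{infinite} by induction on the levels. \QED

\begin{theorem}
\label{upper}
Let $\psi\in\Phi$ and $\theta=\kappa(\psi)$. Then $\B$ forces that each
$X\in\iso$ is $\psi$-localized by $x_\gamma$ for some even $\gamma<\theta$.
\end{theorem}

\Proof Let $\dot X$ be a name for an infinite set. Choose a countable $S$ such
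that $\dot X$ is a $\B^S$-name. The first claim isolates one Cohen coordinate.

\begin{claim}
\label{isolate}
There are an even $\gamma<\theta$ and a set $A\supseteq S$ with
$\gamma\notin A$ such that $A'=A\cup\{\gamma\}$ is regular, and each
$\alpha\in A$ is of one of two kinds:
\begin{description}
\item[small:] $N_\alpha\cap\B^{A'}_\alpha\subseteq\B^A_\alpha$;
\item[large:] $\mu_\alpha\geq\theta$, and $\gamma$, $A\cap\alpha$,
$A'\cap\alpha$ belong to $N_\alpha$.
\end{description}
\end{claim}

\ProofC If $\theta$ is regular, put $\nu=\theta$ and $A^+=\lambda$.

Suppose that $\theta$ is singular, and let $\rho=\cf(\theta)\geq\kappa_1$. Take
a $(\rho,\lambda)$-closed set $S_1\supseteq S$ of size less than $\rho$.
Consider the $<^*$-least set of regular cardinals above $\rho$ which is cofinal
in $\theta$ and has order type $\rho$. Choose $\nu$ in it above all the
$\mu_\alpha<\theta$ with $\alpha\in S_1$, and put
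\[A^+=\inte_\rho(\{\alpha:\mu_\alpha\notin[\nu,\theta)\},\lambda).\]
This set contains $S$ and all even ordinals below $\lambda$. Let
$\alpha\in A^+$. If $\mu_\alpha<\rho$, then $N_\alpha\cap\alpha\subseteq A^+$.
If $\mu_\alpha\geq\rho$, then $\phi_\alpha\neq1$, $\theta\in N_\alpha$ and
$\rho\subseteq N_\alpha$. So $\nu\in N_\alpha$ and
$A^+\cap\alpha\in N_\alpha$. By (\ref{support}) and Theorem \ref{retract},
$A^+$ is regular.

In both cases (\ref{support}) applies to $A^+$ at every $\alpha\in A^+$. Choose
an even $\gamma<\nu$ outside some $(\nu,A^+)$-closed superset of $S$ of size
less than $\nu$, and put
\[A=\inte_\nu(A^+\setminus\{\gamma\},A^+).\]
Let $\alpha\in A$. If $\mu_\alpha<\nu$, then
$N_\alpha\cap\B^{A^+}_\alpha\subseteq\B^A_\alpha$ by (\ref{support}), and we
declare $\alpha$ small. Otherwise $\mu_\alpha\geq\theta$, so $N_\alpha$ contains
$\gamma$, $\nu$, $A^+\cap\alpha$, $A\cap\alpha$ and $A'\cap\alpha$. We declare
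$\alpha$ large. As $N_\gamma=\emptyset$, Theorem \ref{retract} applies to the
pair $A'\subseteq A^+$. So $A'$ is regular, and the claim is proved.

\medskip
We show that $x_\gamma$ is forced to $\psi$-localize $\dot X$. Suppose not. Then
there are $n^*$ and a nonzero $b\in\B^{A'}$ such that
\begin{equation}
\label{bad}
\begin{array}{c}
b\mbox{ forces that for no $n\geq n^*$ are the intervals of $x_\gamma$}\\
\mbox{with numbers $n,\ldots,n+\psi(n)-1$ all $\dot X$-full.}
\end{array}
\end{equation}

For large $\alpha$ we have $\kappa(\phi_\alpha)>\mu_\alpha\geq\kappa(\psi)$. By
(B), no finite set $\Psi$ of such functions $\phi_\alpha$ satisfies
$\Psi\preceq\psi$. Put $k=\sup\psi$ if $\psi$ is bounded, and $k=3$ otherwise.
By \ref{obs}(2), $\sup\phi_\alpha>k$ for large $\alpha$, and $\phi_\alpha$ is
unbounded if $\psi$ is.

Using (D1) and (D2) for $A'$, by induction on the stage, we may shrink $b$ so
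that
\[b=\bigwedge_{\alpha\in w}[\sigma_\alpha,u_\alpha,F_\alpha]_\alpha\]
for a finite set $w$, with the following property. Write $b\rest\alpha$ for the
meet over $w\cap\alpha$. Then $b\rest\alpha$ settles $(u_\alpha,F_\alpha)$, and
$k$-settles it if $\alpha$ is large. Shrinking once more, we may assume that
$\gamma\in w$ and that $u^*=u_\gamma$ has $n_0>n^*$ elements. Let $\Psi$ be the
set of $\phi_\alpha$ for large $\alpha\in w$, and let $p$ be the total number of
promises at these stages.

{\em Choice of $L$.} If $\psi$ is bounded, let $L=n_0+k-1$ and
$I_0=[n_0,L]$. This shape has $k$ elements and contains the $\psi$-run
$(n_0-1,n_0-1+\psi(n_0-1)]$.

If $\psi$ is unbounded, use $\Psi\not\preceq\psi$ to choose $\ell$ with
\begin{equation}
\label{budget}
6^{-p}\big(\#_\psi(\ell)-n_0\big)>2\Big(2+\sum_{\phi\in\Psi}\#_\phi(\ell)\Big).
\end{equation}
Let $\R_0$ consist of the $\psi$-runs $(a^\psi_j,a^\psi_{j+1}]$ with
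$j\geq n_0$ and $\ell^\psi_j\leq\ell$. There are $\#_\psi(\ell)-n_0$ of them.
Put $L=\max\bigcup\R_0$ and $I_0=I(\R_0)$. By (\ref{budget}), at most $p$
successive applications of Lemma \ref{count}, with functions from $\Psi$, leave
a nonempty subfamily of $\R_0$.

{\em Substituting leaves for $x_\gamma$.} Let $\pi^n$ now be given by Theorem
\ref{retract} for the pair $A\subseteq A'$. For a leaf $s$ and $c\in\B^{A'}$ put
\[\pi_s(c)=\bigvee_n\Big(\bv{n\mbox{ is least with }g_\gamma(n)=s}\wedge
\pi^n(c)\Big).\]
Each $\pi_s$ is a homomorphism into $\B^A$ which is the identity on $\B^A$. It
maps $\B^{A'}_\alpha$ into $\B^A_\alpha$; for $\alpha\leq\gamma$ these two
algebras coincide. It inherits \ref{retract}(3). By \ref{retract}(4),
\begin{equation}
\label{leaf}
\pi_s\bv{x_\gamma\cap j=s}=1\quad\mbox{for all }j>\max s.
\end{equation}
If $\alpha$ is large and $\dot Z\in N_\alpha$ is a $\B^{A'}_\alpha$-name, then
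$\langle\pi_s\dot Z:s\in T_L\rangle\in N_\alpha$ by \ref{retract}(1).

\begin{mainclaim}
\label{mc}
There are a nonzero $q\in\B$ and a tame tower $\T$, whose shape contains a
$\psi$-run, such that $q$ forces $\pi_s(b)\in G$ for almost all leaves $s$.
\end{mainclaim}

\noindent{\em Proof of Main Claim:}\ \ We go through $w$ in increasing order,
starting with $q=1$ and a tame tower of shape $I_0$. On reaching $\alpha\in w$
we have a nonzero $q\in\B_\alpha$ and a tame tower $\T$ such that
\begin{equation}
\label{ind}
q\mbox{ forces that }\pi_s(b\rest\alpha)\in G\mbox{ for almost all leaves }s.
\end{equation}
The shape $I$ of $\T$ is $I_0$ if $\psi$ is bounded. Otherwise it is $I(\R)$,
where $\R$ is obtained from $\R_0$ by one application of Lemma \ref{count} for
each promise at an earlier large stage of $w$. We drop the subscript $\alpha$
from $\sigma,u,F$.

{\em Case 1:} $\alpha\notin A$.

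Then $F=\emptyset$, and $u=\emptyset$ unless $\alpha=\gamma$. By (\ref{leaf}),
$\pi_s[\sigma,u,F]_\alpha=\bv{\sigma\subseteq g_\alpha}$ for all $s$. Replace
$q$ by its meet with this element.

{\em Case 2:} $\alpha$ is small.

Then $[\sigma,u,F]_\alpha$ and $\bv{u\keeps F}$ lie in $\B^A$, so every $\pi_s$
fixes them. Since $b\rest\alpha\leq\bv{u\keeps F}$, (\ref{ind}) gives
$q\leq\bv{u\keeps F}$. Replace $q$ by the nonzero element
$q\wedge[\sigma,u,F]_\alpha$.

{\em Case 3:} $\alpha$ is large.

For each $(\dot Z,m,1)\in F$ put $\dot Z_s=\pi_s\dot Z$, and form the limits
$Z_t$ and the function $\zeta$ as before Lemma \ref{step}. Shrink $q$ within
$\B_\alpha$ to decide all these finitely many functions $\zeta$. Let $j,z$
witness for $\dot Z$ that $b\rest\alpha$ $k$-settles $(u,F)$. Then
$\pi_s(b\rest\alpha)$ forces $\dot Z_s\cap j=z$. By (\ref{ind}), $q$ forces
$Z_{u^*}\cap j=z$. So $\zeta(n_0)\geq|z|$, where $\phi_\alpha(|z|-1)>k$.

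If $\psi$ is bounded, then $\zeta[I]$ has at most $k$ elements, all at least
$|z|$. So it contains no $\phi_\alpha$-run. If $\psi$ is unbounded, apply Lemma
\ref{count} once for each promise in $F$, and restrict $\T$ to the resulting
shape. This preserves (\ref{ind}). In both cases the hypotheses of Lemma
\ref{step} now hold below $q$ for every promise in $F$.

Shrink $q$ within $\B_\alpha$ to decide the integers $r$ given by that lemma.
Let $F'$ consist of the corresponding promises $(\dot Z_{u^*},m,r)$. Their names
belong to $N_\alpha$. By \ref{step}(1) and (\ref{settle}), $q$ forces that $u$
keeps $F'$. Hence
\[q'=q\wedge[\sigma,u,F']_\alpha>0.\]
By \ref{step}(2), $q'$ forces that $x_\alpha$ keeps $\pi_sF$ for
$\T^\alpha$-almost all leaves $s$. For these $s$, \ref{retract}(3) gives
$\pi_s[\sigma,u,F]_\alpha\in G$. The set of leaves in (\ref{ind}) lies in
$\V_\alpha$, so by \ref{tame} it is large for $\T^\alpha$ as well. Replace $q$
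and $\T$ by $q'$ and $\T^\alpha$.

In each case (\ref{ind}) now holds with $\alpha+1$ in place of $\alpha$. By the
choice of $L$, the final shape contains a $\psi$-run. This proves the Main
Claim.

\medskip
Let $(n,n+\psi(n)]$ be a run contained in the final shape $I$. Then
$n\geq n_0-1\geq n^*$. Take a generic $G$ containing $q$, and let
$X=\dot X[G]$. Write a leaf as $s=\{s_0<\ldots<s_{L-1}\}$. For
$l\in I\setminus\{L\}$ and $t\in T_l$, the ultrafilter $D_t$ sends the next
point after $t$ to infinity. So for almost all leaves the interval
$[s_{l-1},s_l)$ is $X$-full for every $l\in I\setminus\{L\}$.

Choose such a leaf $s$ with $\pi_s(b)\in G$, and choose $j$ such that
$[s_{L-1},j)$ is $X$-full. Let $c\in G\cap\B^A$ be the Boolean value of the
statement that all these finitely many intervals are $\dot X$-full. By
(\ref{leaf}),
\[\pi_s\big(b\wedge c\wedge\bv{x_\gamma\cap j=s}\big)=\pi_s(b)\wedge c\in G.\]
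So $b\wedge c\wedge\bv{x_\gamma\cap j=s}$ is nonzero. It forces that the
interval of $x_\gamma$ with number $l-1$ is $\dot X$-full for each $l\in I$.
This includes the numbers $n,\ldots,n+\psi(n)-1$, contradicting (\ref{bad}).
\QED

Theorem \ref{upper} and (\ref{lower}) give (B)$\Rightarrow$(A). Together with
Corollary \ref{zfc}, this proves Theorem \ref{main}. In the extension
$\con=\lambda$, and $\lambda$ may be any regular cardinal with
$\lambda^\mu=\lambda$ for all $\mu<\sup\kappa[\Phi]$.

\section{Consequences for the cardinal coefficients}

We now specialize Theorem \ref{main}, starting with the comparison of two
localization properties.

\begin{corollary}
\label{pairs}
If $\phi\preceq\psi$, then $\dd(S^\phi_+)\leq\dd(S^\psi_+)$, and the
$S^\psi_+$-localization property implies the $S^\phi_+$-localization property.
If $\phi\not\preceq\psi$, then it is consistent that both conclusions fail.
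\end{corollary}

\Proof The first part is \ref{reduction} and \ref{zfc}. For the second, start
with a model of GCH containing $\phi$ and $\psi$. Put
$\kappa(1)=\kappa(\psi)=\aleph_1$ and $\kappa(\phi)=\lambda=\aleph_2$. As
$1\preceq\psi$, we also have $\phi\not\preceq1$, so (B) holds. The model
$\V_{\omega_1}$ satisfies CH and contains the witness from Theorem \ref{upper}.
Hence the pair $\V_{\omega_1}\subseteq\V_{\omega_2}$ has the
$S^\psi_+$-localization property and lacks the $S^\phi_+$-localization property.
\QED

\noindent{\sc Remark:}\ \ Up to constant factors, $\#_\phi(\ell)$ grows like
$\log\ell$ for linear $\phi$, like $\log\log\ell$ for polynomials of degree at
least 2, and like the iterated logarithm $\log^*\ell$ for $2^n$ and for
$2^{2^n}$. So all polynomials of degree at least 2 give the same cardinal in
ZFC, as do $2^n$ and $2^{2^n}$, while the three classes can be separated. The
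relation $S_{+\epsilon}$ of \cite{RS} lies between $S^{3n+3}_+$ and
$S^{\max(n,1)}_+$, so it belongs to the linear class.

\begin{corollary}
Let $\langle\kappa_k:0<k<\omega\rangle$ be a sequence of cardinals. Some ccc
forcing notion forces $\dd(S_k)=\kappa_k$ for all $k$ if and only if the
sequence is nondecreasing, $\kappa_1$ is regular and uncountable, and
$\cf(\kappa_k)\geq\kappa_1$ for all $k$.
\end{corollary}

\Proof Apply \ref{main} and \ref{obs}(2) to the constant functions. \QED

The next corollary answers both parts of \cite[Problem 3.6]{RS} in one model.

\begin{corollary}
There are strictly increasing functions $\phi_\alpha$ ($\alpha<\omega_1$) and a
ccc forcing notion which forces
\[\dd(S_k)=\aleph_k\quad(0<k<\omega),\qquad
\dd(S^{\phi_\alpha}_+)=\aleph_{\omega+\alpha+1}\quad(\alpha<\omega_1).\]
\end{corollary}

\Proof For strictly increasing $\phi$, the function $\#_\phi$ is finite valued,
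tends to infinity, and satisfies $\#_\phi(\ell)\leq|\{n:\phi(n)\leq\ell\}|$. So
by diagonalization we can choose the functions so that
$\#_{\phi_\beta}=o(\#_{\phi_\alpha})$ whenever $\alpha<\beta$. No finite set
$\Psi$ of functions $\phi_\beta$ with $\beta>\alpha$ then satisfies
$\Psi\preceq\phi_\alpha$. Together with \ref{obs}(2), this verifies (B). \QED

\begin{corollary}
There is a family of $\con$ strictly increasing functions such that every
assignment of uncountable regular cardinals to them is realized as
$\phi\mapsto\dd(S^\phi_+)$ in a ccc extension. Relative to an inaccessible
cardinal, it is consistent that there are $\con$ different cardinals of the form
$\dd(S^\phi_+)$.
\end{corollary}

\Proof Partition $\omega$ into consecutive intervals $J_n$ with
$|J_n|>n(1+\min J_n)$. For an infinite $K\subseteq\omega$, let
$\ell_0<\ell_1<\ldots$ enumerate $\{2^i:i\in\bigcup_{n\in K}J_n\}$. Put
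$a_j=\sum_{i<j}\ell_i$, and define $\phi_K(a_j+i)=\ell_j+i$ for $i<\ell_j$. Then
$\phi_K$ is strictly increasing and $\ell^{\phi_K}_j=\ell_j$.

If $n\in K\setminus K'$ and $\ell=2^{\max J_n}$, then
$\#_{\phi_K}(\ell)\geq|J_n|$ and $\#_{\phi_{K'}}(\ell)\leq\min J_n$. Let $K$
range over an almost disjoint family of size $\con$. For finite sets $\Psi$ of
the resulting functions, $\Psi\preceq\phi_K$ holds only if $\phi_K\in\Psi$. So
(B) holds for any assignment, with $\kappa(1)=\aleph_1$.

For the last assertion, add $\lambda$ Cohen reals for an inaccessible $\lambda$.
Then $\con=\lambda=\lambda^{<\lambda}$. Use this $\lambda$ in the construction,
with a one-to-one assignment of regular cardinals below $\lambda$. \QED

Theorem \ref{main} does not cover the dual cardinals $\bb(S^\phi_+)$, or the
relation $S_+$ of \cite{RS}, which asks only for arbitrarily long stretches of
full intervals. We leave the following open.

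\begin{problem}
\begin{enumerate}
\item Can the bound on the number of singular values be removed from Theorem
\ref{main} when $|\Phi|>\kappa(1)$?
\item Is it consistent that $\dd(S_k)=\aleph_1$ for all $k$ while
$\dd(S_+)>\aleph_1$?
\item Which values can the cardinals $\bb(S^\phi_+)$ take simultaneously?
\end{enumerate}
\end{problem}

\end{document}
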